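# Realizing degree intervals without search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Noy, Choudhary, Peleg and Rawitz proved that a graphic sequence with entries in $n$ prescribed intervals, and also a sparsest and a densest one, can be found in $O(n\log n)$ time. We give a short proof that also improves the time to $O(n)$. Start at the lower bounds and repeatedly raise a smallest entry that is below its upper bound. The right number of steps is known in advance: it is the largest violation of an Erdős–Gallai inequality by the lower bounds, rounded up to make the sum even. The only result we use without proof is the Erdős–Gallai theorem.

## 1. Introduction

All vectors have $n$ entries in $\{0,\dots,n-1\}$ and are compared entrywise. We write $\sigma(d)$ for the sum of the entries of $d$. A vector $d$ is *graphic* if some simple graph on $\{1,\dots,n\}$ has degree $d_i$ at each vertex $i$. For $a\le b$, the box $[a,b]=\{d: a\le d\le b\}$ is *realizable* if it contains a graphic vector. Running times count operations on $O(\log n)$-bit words.

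**Theorem 1.** *Given $a\le b$, one can decide in $O(n)$ time whether $[a,b]$ is realizable and, if it is, find graphic vectors in $[a,b]$ of minimum and of maximum sum.*

With $O(n\log n)$ in place of $O(n)$, this is the main theorem of Bar-Noy, Choudhary, Peleg and Rawitz [1, Theorem 1].

### Previous work

Cai, Deng and Zang [2] characterized the realizable boxes using Lovász's $(g,f)$-factor theorem [7]. Their criterion, a system of inequalities with a parity correction, can be tested in linear time. Garg, Goel and Tripathi [4] proved it constructively. Hell and Kirkpatrick [5] construct a realizing graph in $O(n+\sigma(b))$ time, which can be quadratic.

To my knowledge, [1] contains the best previous bound for finding a graphic vector in a box, and the only previous proof of a subquadratic bound. That proof introduces *levelled sequences* and shows by a potential argument that it suffices to consider them. It then characterizes them, compares them up to permutation, and deduces that splitting a realizable box at a levelled sequence leaves a realizable half. The algorithm splits $O(\log n)$ times and applies the Cai–Deng–Zang criterion each time.

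For bipartite graphs, Rechner [8] constructs a sparsest realization in time linear in the numbers of vertices and edges. His first phase raises smallest entries on one side as many times as the largest Gale–Ryser violation. His proof relies on the bipartite interval criterion of Fulkerson and Schocker.

### What is new

We show that the analogue of Rechner's stopping rule is correct for general graphs. Here there is a parity constraint, and an entry can occur on either side of an inequality, so raising it may help or harm. A short counting argument, Lemma 5, shows that the rule nevertheless works.

This removes both the binary search and the Cai–Deng–Zang theorem from the proof. No factor theory, potential function or structure theory of levelled sequences is needed. The running time becomes linear, which is optimal.

Some ingredients are old, and we prove them all. Our greedy vectors are the levelled sequences of [1] with a fixed tie-breaking rule, and we compute them essentially as in [1]. The edge transfer in Lemma 3 is classical; see [9]. Lemma 4 is a slight sharpening of the known fact that, for sorted $d$, only the Erdős–Gallai inequalities with $d_k\ge k$ matter [10].

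Sections 2 and 3 prove Theorem 1. Section 4 is not needed for that proof. It derives the other two main results of [1], and improves one of them from $O(n^2)$ to $O(n)$.

## 2. The stopping rule

For a set $S\subseteq\{1,\dots,n\}$ of size $k$, put
$$
f_S(d)=\sum_{i\in S}d_i-k(k-1)-\sum_{j\notin S}\min(d_j,k),
\qquad
\Delta(d)=\max_S f_S(d).
$$
Since $f_\emptyset=0$, we have $\Delta(d)\ge0$. For fixed $k$, the value $f_S(d)$ is largest when $S$ indexes $k$ largest entries. So the classical criterion reads as follows.

**Erdős–Gallai theorem [3].** *A vector $d$ is graphic if and only if $\sigma(d)$ is even and $f_S(d)\le 0$ for every $S$.*

Let $N=\sigma(b)-\sigma(a)$. The *greedy chain* of $[a,b]$ is
$$
a=d^0\le d^1\le\dots\le d^N=b,
$$
where each step adds $1$ to a smallest entry among those still below their upper bounds. Ties go to the least index. Thus $\sigma(d^s)=\sigma(a)+s$.

**Theorem 2.** *Let $t\in\{\Delta(a),\Delta(a)+1\}$ be such that $\sigma(a)+t$ is even. If $[a,b]$ is realizable, then $t\le N$ and $d^t$ is a graphic vector of minimum sum in $[a,b]$.*

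We first show that it suffices to look on the chain.

**Lemma 3.** *If $g\in[a,b]$ is graphic and $\sigma(g)=\sigma(a)+u$, then $d^u$ is graphic.*

*Proof.* If $g_i>g_j$, then in a graph with degrees $g$, vertex $i$ has a neighbour $w\ne j$ that is not adjacent to $j$. Replacing the edge $iw$ by $jw$ lowers $g_i$ by one and raises $g_j$ by one. Call this a *transfer* from $i$ to $j$.

Suppose that $g\in[d^s,b]$ with $s<u$, and that the next step of the chain raises entry $j$. If $g_j>d^s_j$, then already $g\in[d^{s+1},b]$. Otherwise, since $\sigma(g)>\sigma(d^s)$, we can choose $i$ with $d^s_i<g_i\le b_i$. The greedy rule gives
$$g_i>d^s_i\ge d^s_j=g_j,$$
so a transfer from $i$ to $j$ moves $g$ into $[d^{s+1},b]$.

Starting from $s=0$, we reach a graphic vector in $[d^u,b]$ with sum $\sigma(d^u)$. This vector is $d^u$. ∎

Next we choose a convenient violated inequality.

**Lemma 4.** *If $\sigma(d)$ is even and $d$ is not graphic, then there is a set $S$ with $f_S(d)>0$ and $d_i>|S|$ for all $i\in S$.*

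*Proof.* By the Erdős–Gallai theorem, some $S$ has $f_S(d)>0$. Take a smallest such $S$, and let $k=|S|$. Let $c$ be the number of $j\notin S$ with $d_j\ge k$. If some $i\in S$ has $d_i\le k$, then
$$
1\le f_S(d)\le f_S(d)-f_{S\setminus\{i\}}(d)
= d_i+\min(d_i,k-1)-2(k-1)-c\le 1-c .
$$
Hence $f_S(d)=1$ and $c=0$. But $c=0$ gives $f_S(d)=2\sum_{j\in S}d_j-\sigma(d)-k(k-1)$, which is even. ∎

The next lemma is the key step.

**Lemma 5.** *If $d^u$ is graphic, $\Delta(a)\le s\le u$, and $\sigma(d^s)$ is even, then $d^s$ is graphic.*

*Proof.* Suppose not. Take $S$ from Lemma 4 applied to $d^s$, and let $k=|S|$. We have $d^s\le d^u$ and $f_S(d^s)>0\ge f_S(d^u)$. So some $j\notin S$ satisfies $\min(d^s_j,k)<\min(d^u_j,k)$, and therefore
$$d^s_j<k\quad\text{and}\quad d^s_j<b_j .$$

Thus entry $j$ was available, with value less than $k$, at each of the first $s$ steps. By the greedy rule, each of these steps raised an entry to a value at most $k$. The entries of $d^s$ in $S$ exceed $k$, so none of them was ever raised. Hence each of the $s$ steps lowered $f_S$ by exactly one, and
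$$
\Delta(a)\ge f_S(a)=f_S(d^s)+s>s,
$$
a contradiction. ∎

*Proof of Theorem 2.* Let $g\in[a,b]$ be any graphic vector, and write $\sigma(g)=\sigma(a)+u$. Raising an entry by one lowers each $f_S$ by at most one, so $\Delta(a)\le\Delta(g)+u=u$. Since $\sigma(a)+u$ is even, it follows that $t\le u\le N$. By Lemma 3, $d^u$ is graphic. By Lemma 5, so is $d^t$. Finally, $\sigma(d^t)\le\sigma(g)$. ∎

## 3. Proof of Theorem 1

The algorithm is:

1. Compute $\Delta(a)$ and $t$.
2. If $t\le N$ and $d^t$ passes the Erdős–Gallai test, return $d^t$. Otherwise report that the box is not realizable.

By Theorem 2, this decides realizability and finds a graphic vector of minimum sum.

For the maximum sum, put $\bar x_i=n-1-x_i$. By graph complementation, $x\mapsto\bar x$ is a bijection between the graphic vectors in $[a,b]$ and those in $[\bar b,\bar a]$, and it reverses the order of the sums. So we run the algorithm on $[\bar b,\bar a]$ and complement the answer.

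It remains to compute $\Delta(x)$ and $d^s$ in linear time. Let $c_h(x)$ be the number of entries of $x$ that are at least $h$. A histogram gives $c_1(x),\dots,c_n(x)$ in $O(n)$ time.

**Computing $\Delta(x)$.** Sort $x$ into nonincreasing order by counting sort. It suffices to consider $S=\emptyset$ and $S=\{1,\dots,k\}$ for $1\le k\le n$. With $p=\max(k,c_k(x))$,
$$
f_{\{1,\dots,k\}}(x)=\sum_{i\le k}x_i-k(p-1)-\sum_{j>p}x_j .
$$
Using prefix sums, each $k$ takes constant time.

**Computing $d^s$.** The chain proceeds in rounds $h=1,\dots,n$, some of which may be empty. Round $h$ raises the entries with $a_i<h\le b_i$ from $h-1$ to $h$, in index order. After round $h$, entry $i$ equals $\max(a_i,\min(b_i,h))$, and the number of steps made so far is
$$
L_h=\sum_{r=1}^{h}\bigl(c_r(b)-c_r(a)\bigr),\qquad L_0=0 .
$$
Find $h$ with $L_{h-1}\le s\le L_h$. Write down the vector after round $h-1$, and make the first $s-L_{h-1}$ steps of round $h$. This takes $O(n)$ time. ∎

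**Example.** For $a=(5,4,3,0,0,0)$ we have $\Delta(a)=t=6$. If $b=(5,5,4,3,2,1)$, then $d^6=(5,4,3,3,2,1)$ is graphic, so a sparsest realization has nine edges. If $b=(5,5,4,2,2,1)$, then $d^6=(5,4,4,2,2,1)$ is not graphic, so the box is not realizable.

## 4. Further consequences

### All possible numbers of edges

**Corollary 6.** *Let $[a,b]$ be realizable. A graph with $m$ edges and degree vector in $[a,b]$ exists if and only if*
$$
\sigma(a)+\Delta(a)\le 2m\le\sigma(b)-\Delta(b).
$$
*For each such integer $m$, the vector $d^{\,2m-\sigma(a)}$ is graphic.*

*Proof.* By Theorem 2, the minimum degree sum is the least even integer that is at least $\sigma(a)+\Delta(a)$. By complementation, the maximum is the greatest even integer that is at most $\sigma(b)-\Delta(\bar b)$. Lemmas 3 and 5, applied to a densest realization, show that every chain vector with an even sum between these two is graphic.

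It remains to see that $\Delta(\bar b)=\Delta(b)$. Choosing one of the two arguments of each minimum in $f_S$ gives Koren's form [6] of the inequalities:
$$
\Delta(x)=\max_{S\cap T=\emptyset}\Bigl(|S|\,|T|-\sum_{i\in S}\bar x_i-\sum_{j\in T}x_j\Bigr).
$$
This expression is symmetric in $x$ and $\bar x$. ∎

### The most regular realization

Let $\phi(d)=\sum_{i<j}|d_i-d_j|$. The next result is proved in [1, Theorem 3] with running time $O(n^2)$.

**Corollary 7.** *In a realizable box, a graphic vector minimizing $\phi$ can be found in $O(n)$ time.*

*Proof.* A transfer from $i$ to $j$ does not increase $|g_i-g_j|$. By convexity, it does not increase $|g_i-y|+|g_j-y|$ for any $y$. So it does not increase $\phi$, and the proof of Lemma 3 shows that some optimal vector lies on the chain. By Corollary 6, the indices $s$ with $d^s$ graphic form a progression $P=\{t,t+2,\dots,t'\}$, whose ends we can compute in $O(n)$ time.

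Counting the pairs of entries separated by each threshold gives
$$\phi(d)=\sum_{r=1}^n c_r(d)\bigl(n-c_r(d)\bigr).$$
For $L_{h-1}\le s\le L_h$ we have
$$
c_r(d^s)=
\begin{cases}
c_r(b) & r<h,\\
c_h(a)+s-L_{h-1} & r=h,\\
c_r(a) & r>h.
\end{cases}
$$
On this range, $\phi(d^s)$ is therefore concave in $s$, and prefix sums evaluate it in constant time. So it suffices to compare the first and last members of $P$ in each range that meets $P$. There are at most $2n$ candidates, and we construct $d^s$ only for the best one. ∎

### Minimum deviation

Write $y^+=\max(y,0)$. The *deviation* of $g$ from $[a,b]$ is
$$\sum_i\bigl((a_i-g_i)^++(g_i-b_i)^+\bigr).$$
The next result is [1, Theorem 2], with the same running time.

**Corollary 8.** *For any box, a graphic vector of minimum deviation can be found in $O(n\log n)$ time.*

*Proof.* Let $\delta$ be the minimum deviation, attained by $g$. If $g_i<a_i$, add an edge at vertex $i$. This is possible because $a_i\le n-1$, and it does not increase the deviation. Repeating, we may assume that $g\ge a$.

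Let $r^0,\dots,r^M$ be the greedy chain of the box $[b,(n-1,\dots,n-1)]$. The complete graph shows that $\delta\le M$. We claim that $[a,r^s]$ is realizable exactly when $s\ge\delta$. Every vector in that box has deviation at most $s$, which proves one direction.

For the other, we show by induction on $s\le\delta$ that some graphic $g\ge a$ satisfies
$$\sum_i(g_i-r^s_i)^+=\delta-s .$$
This holds for $s=0$. Suppose it holds for some $s<\delta$, and let the next step raise entry $j$, which is a smallest entry of $r^s$. If $g_j>r^s_j$, keep $g$. Otherwise choose $i$ with $g_i>r^s_i$. Then $g_i>r^s_i\ge r^s_j\ge g_j$, and we transfer from $i$ to $j$. In both cases $g\ge a$ still holds, and $\sum_i(g_i-r^{s+1}_i)^+=\delta-s-1$. At $s=\delta$ we obtain $g\in[a,r^\delta]$, which proves the claim.

Since $M<n^2$, binary search on $s$ finds $\delta$ with $O(\log n)$ calls to Theorem 1, each $r^s$ being computed as in Section 3. Any graphic vector in $[a,r^\delta]$ is optimal. ∎
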